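\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dbU}{\mathbb{U}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Massey products and groups of elementary type]{A short proof of strong Massey vanishing \\ for pro-$p$ groups of elementary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. We give a short proof of Quadrelli's theorem that pro-$p$ groups of elementary type satisfy the strong $n$-Massey vanishing property for every $n>2$. The main step, which concerns semidirect products, is reduced to an identity between $3\times3$ matrices and an explicit action on the ring $\F_p[t]/(t^{n+1})$. The argument is the same for all primes and all orientations, so it also covers the pro-$2$ groups which previously required a separate proof.
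\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime $p$. For a field $\K$ containing a root of 1 of order $p$, let $G_{\K}(p)$ be the maximal pro-$p$ quotient of the absolute Galois group of $\K$. According to I.~Efrat's {\sl Elementary Type Conjecture} (see \cite{ido:etc,ido:survey}), if $G_{\K}(p)$ is finitely generated then it is of {\sl elementary type}. This means that it is built from free pro-$p$ groups and Demushkin groups by means of free products and of certain semidirect products with $\Z_p$ (see Definition~\ref{defin:ET}). A proof of the conjecture has recently been announced in \cite{etc:true}; we do not use it.

Let $G$ be a pro-$p$ group and let $\alpha_1,\ldots,\alpha_n\in\rmH^1(G,\F_p)$, with $n>2$. The {\sl Massey product} $\langle\alpha_1,\ldots,\alpha_n\rangle$ is a subset of $\rmH^2(G,\F_p)$, which is empty unless
\begin{equation}\label{eq:cup}
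 \alpha_i\smallsmile\alpha_{i+1}=0\qquad\text{for }1\leq i<n.
\end{equation}
J.~Min\'a\v{c} and N.D.~T\^an conjectured that for $G=G_{\K}(p)$ this subset is either empty or contains $0$ (see \cite{mt:conj}); counterexamples for odd $p$ have been announced in \cite{mtt}. The {\sl strong $n$-Massey vanishing property} asks for more, namely, that \eqref{eq:cup} always imply $0\in\langle\alpha_1,\ldots,\alpha_n\rangle$. It is known to hold, for every $n>2$, for the following groups:
\begin{itemize}
 \item[(a)] Demushkin groups, by Min\'a\v{c} and T\^an (see \cite[Prop.~4.1]{mt:U4} and \cite[Thm.~4.3]{mt:Massey}), and by A.~P\'al and E.~Szab\'o (see \cite[Thm.~3.5]{ps});
 \item[(b)] groups of elementary type, provided that the orientation takes values in $1+4\Z_2$ if $p=2$, by C.~Quadrelli (see \cite[Thm.~1.2]{cq:massey});
 \item[(c)] the remaining pro-$2$ groups of elementary type, by a later work of Quadrelli (see \cite{cq:pyt}).
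\end{itemize}
The formality results of A.~P\'al and G.~Quick give another approach, but only for $n$ below a bound depending on the group (see \cite[Rem.~1.10]{pq}).

In this note we prove (a)--(c) together.

\begin{thm}\label{thm:main}
Every pro-$p$ group of elementary type, whatever its orientation, satisfies the strong $n$-Massey vanishing property for every $n>2$.
\end{thm}

We keep the outline of \cite{cq:massey}. Thus we translate the problem into one about unitriangular representations, following W.~Dwyer, we argue by induction on the construction of the group, and we use the {\sl Kummerian property} of \cite{eq:kummer} to deal with semidirect products.

The difficulty lies in this last step. In \cite{cq:massey} it rests on A.~Wadsworth's computation of the cohomology of a semidirect product, on the $\theta$-abelian quotients of Kummerian groups and their presentations, and on the solution of commutator equations by successive approximation, through the graded Lie algebra of the unitriangular group. The proof of (c) uses in addition the classification of Demushkin pro-$2$ groups and an analysis of defining relations. We replace all of this with two direct computations.
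\begin{itemize}
 \item[(i)] Evaluating the relation $gzg^{-1}=z^{\theta(g)}$ on $3\times 3$ matrices determines, up to scalars, the form of the sequences which have to be considered (Lemma~\ref{lem:rigid}).
 \item[(ii)] For these sequences the required representation is given on the whole group by the formula
 \[
  g\colon (1+t)^x\longmapsto(1+t)^{\theta(g)x+c(g)}\qquad\text{on }\F_p[t]/(t^{n+1}),
 \]
 where $\theta$ is the orientation and $c$ is a 1-cocycle (Proposition~\ref{prop:affine}).
\end{itemize}
We also include short proofs of (a) and of the Kummerian property for groups of elementary type, both of which are quoted in \cite{cq:massey}. Apart from basic group cohomology, the only result we quote is the classical characterization of the orientation of a Demushkin group (Fact~\ref{fact:labute}; see also Remark~\ref{rem:serre}).

The two ingredients of the formula in (ii) have appeared before. Multiplication by powers of $1+t$ underlies the binomial defining systems of R.~Sharifi \cite{sharifi}. The substitutions $1+t\mapsto(1+t)^u$ are used in \cite[\S~3]{mt:conj}, following G.~Janusz, to conjugate a unipotent Jordan block to its powers. Moreover, under the restriction in (b), the conclusion of Proposition~\ref{prop:affine} is \cite[Thm.~8.1]{mt:conj} for Galois groups, and \cite[Thm.~3.10]{cq:massey} for Kummerian groups.

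\section{Massey products and unitriangular representations}\label{sec:Massey}

All homomorphisms and cochains are continuous, and generators are meant topologically. A pro-$p$ group $G$ acts trivially on $\F_p$, so that $\rmH^1(G,\F_p)=\Hom(G,\F_p)$.

\subsection{Massey products and matrices}
For maps $c,c'\colon G\to\F_p$ put
\[
 \partial c(g,h)=c(g)-c(gh)+c(h),\qquad (c\cdot c')(g,h)=c(g)c'(h).
\]
Let $n\geq2$. The Massey product $\langle\alpha_1,\ldots,\alpha_n\rangle$ consists of the classes of the 2-cocycles $\sum_{k=2}^{n}c_{1k}\cdot c_{k,n+1}$, where the maps $c_{ij}\colon G\to\F_p$, for $1\leq i<j\leq n+1$ and $(i,j)\neq(1,n+1)$, range over the solutions of
\begin{equation}\label{eq:defset}
 c_{i,i+1}=\alpha_i,\qquad \partial c_{ij}=\sum_{i<k<j}c_{ik}\cdot c_{kj}.
\end{equation}
In particular, $\langle\alpha_1,\alpha_2\rangle=\{\alpha_1\smallsmile\alpha_2\}$.

Let $\dbU_{n+1}\subseteq\mathrm{GL}_{n+1}(\F_p)$ be the $p$-group of upper unitriangular matrices.

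\begin{defin}
Let $\alpha_1,\ldots,\alpha_n$ be a sequence in $\rmH^1(G,\F_p)$, with $n\geq0$.
\begin{itemize}
 \item[(a)] It is a {\sl chain} if it satisfies \eqref{eq:cup}.
 \item[(b)] It is {\sl realized} by a homomorphism $\rho\colon G\to\dbU_{n+1}$ if $\rho_{i,i+1}=\alpha_i$ for all $i$, and it is {\sl realizable} if such a $\rho$ exists.
\end{itemize}
We say that $G$ has {\sl property} (M) if every chain is realizable.
\end{defin}

Sequences of length 0 or 1 are always realizable. By the following observation of Dwyer \cite{dwyer}, property (M) is equivalent to the strong $n$-Massey vanishing property for every $n>2$.

\begin{lem}\label{lem:dwyer}
For $n\geq2$, the sequence $\alpha_1,\ldots,\alpha_n$ is realizable if, and only if, $0\in\langle\alpha_1,\ldots,\alpha_n\rangle$.
\end{lem}

\begin{proof}
The product contains 0 exactly when \eqref{eq:defset} can be solved for all pairs $i<j$, including $(1,n+1)$. On setting $\rho_{ij}=(-1)^{j-i-1}c_{ij}$, these equations become $\rho_{i,i+1}=\alpha_i$ and $\rho(gh)=\rho(g)\rho(h)$.
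\end{proof}

We need two standard reductions (cf. \cite[Prop.~2.6 and 2.8]{cq:massey}).

\begin{lem}\label{lem:reduce}
Let $G$ be a pro-$p$ group.
\begin{itemize}
 \item[(i)] If $\alpha_1,\ldots,\alpha_n$ is realizable, then so is $a_1\alpha_1,\ldots,a_n\alpha_n$ for all $a_i\in\F_p^\times$.
 \item[(ii)] If every chain of non-zero elements is realizable, then $G$ has property {\rm(M)}.
\end{itemize}
\end{lem}

\begin{proof}
For (i), conjugate by a diagonal matrix with entries $d_i$ such that $d_i/d_{i+1}=a_i$. For (ii), use induction on the length. If $\alpha_k=0$, then the block-diagonal sum of realizations of $\alpha_1,\ldots,\alpha_{k-1}$ and of $\alpha_{k+1},\ldots,\alpha_n$ realizes $\alpha_1,\ldots,\alpha_n$.
\end{proof}

\subsection{Free groups and Demushkin groups}
A finitely generated pro-$p$ group $G$ is a {\sl Demushkin group} if $\rmH^2(G,\F_p)\simeq\F_p$ and the cup-product on $\rmH^1(G,\F_p)$ is non-degenerate. Such a group satisfies
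\begin{equation}\label{eq:onto}
 \alpha\smallsmile\rmH^1(G,\F_p)=\rmH^2(G,\F_p)\qquad\text{for every non-zero }\alpha\in\rmH^1(G,\F_p).
\end{equation}
So does a free pro-$p$ group, for which $\rmH^2(G,\F_p)=0$. The idea of removing obstructions by means of \eqref{eq:onto} comes from \cite{mt:U4,mt:Massey,ps}. We express it with a long exact sequence; for related arguments with flags see \cite[\S~7]{cdf}.

\begin{prop}\label{prop:Demushkin}
A pro-$p$ group $G$ satisfying \eqref{eq:onto} has property {\rm(M)}.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}--(ii) it suffices to realize a chain $\alpha_1,\ldots,\alpha_n$ of non-zero elements, with $n\geq2$. By induction on $n$, some $\rho\colon G\to\dbU_n$ realizes $\alpha_1,\ldots,\alpha_{n-1}$. Let $G$ act on $\F_p^n$ through $\rho$. Let $V_k$ be the submodule spanned by the basis vectors $e_1,\ldots,e_k$, and let $\pi_k\colon V_k\to\F_p$ be the $k$-th coordinate. For $2\leq k\leq n$ the map $\pi_k$ has kernel $V_{k-1}$, and it gives an exact sequence
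\[
 \rmH^1(G,V_k)\xrightarrow{\pi_k}\rmH^1(G,\F_p)\xrightarrow{\delta_k}\rmH^2(G,V_{k-1})\to\rmH^2(G,V_k)\xrightarrow{\pi_k}\rmH^2(G,\F_p).
\]
The class $\delta_k(\beta)$ is represented by $(g,h)\mapsto\beta(h)(\rho(g)e_k-e_k)$, so that
\begin{equation}\label{eq:delta}
 \pi_{k-1}\delta_k(\beta)=\alpha_{k-1}\smallsmile\beta.
\end{equation}

Every $\pi_k$ is injective on $\rmH^2$. Indeed, $\pi_1$ is an isomorphism. If $\pi_{k-1}$ is injective on $\rmH^2$, then $\delta_k$ is onto by \eqref{eq:onto} and \eqref{eq:delta}, and so $\pi_k$ is injective on $\rmH^2$ by exactness.

Since $\alpha_{n-1}\smallsmile\alpha_n=0$, it now follows from \eqref{eq:delta} that $\delta_n(\alpha_n)=0$. Hence $\alpha_n=\pi_n\circ v$ for a 1-cocycle $v\colon G\to V_n$, and $\left(\begin{smallmatrix}\rho&v\\0&1\end{smallmatrix}\right)$ realizes $\alpha_1,\ldots,\alpha_n$.
\end{proof}

\section{Oriented pro-$p$ groups and cocycles}\label{sec:or}

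\subsection{Orientations and groups of elementary type}
An {\sl oriented pro-$p$ group} $(G,\theta)$ is a pro-$p$ group $G$ with a homomorphism $\theta\colon G\to1+p\Z_p$, its {\sl orientation}. We attach to it the map
\[
 \eps\colon G\longrightarrow\F_p,\qquad \eps(g)=\binom{\theta(g)}{2}\bmod p.
\]
If $p$ is odd, then $\eps=0$. If $p=2$, then $\eps$ is the homomorphism with kernel $\theta^{-1}(1+4\Z_2)$. Thus the case treated in \cite{cq:massey} is the case $\eps=0$.

A Demushkin group $G$ has a {\sl canonical orientation} $\theta_G$, introduced by J-P.~Serre \cite{serre} and characterized in Fact~\ref{fact:labute} below.

\begin{defin}\label{defin:ET}
An oriented pro-$p$ group is of {\sl elementary type} if it arises from finitely many applications of the following rules.
\begin{itemize}
 \item[(a)] Take a finitely generated free pro-$p$ group, with any orientation.
 \item[(b)] Take a Demushkin group, with its canonical orientation.
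 \item[(c)] From $(G_0,\theta)$ form the semidirect product $\Z_p\rtimes_\theta G_0$, in which a generator $z$ of $\Z_p$ satisfies $gzg^{-1}=z^{\theta(g)}$ for all $g\in G_0$, and extend $\theta$ by $\theta(z)=1$.
 \item[(d)] From $(G_1,\theta_1)$ and $(G_2,\theta_2)$ form the free pro-$p$ product $G_1\ast G_2$, with the orientation extending $\theta_1$ and $\theta_2$.
\end{itemize}
The underlying pro-$p$ group is then also said to be of elementary type.
\end{defin}

\subsection{The Kummerian property}
A {\sl $\theta$-cocycle} is a continuous map $c\colon G\to\Z_p$ such that
\begin{equation}\label{eq:cocycle}
 c(gh)=c(g)+\theta(g)c(h)\qquad\text{for all }g,h\in G.
\end{equation}
Equivalently, $\left(\begin{smallmatrix}\theta&c\\0&1\end{smallmatrix}\right)$ is a homomorphism from $G$ to the pro-$p$ group
\[
 \Aff=\begin{pmatrix}1+p\Z_p&\Z_p\\0&1\end{pmatrix}.
\]
The reduction of $c$ modulo $p$ is a homomorphism $\alpha\colon G\to\F_p$, and we say that $c$ {\sl lifts} $\alpha$. We use the Kummerian property of \cite{eq:kummer} only in the following form.

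\begin{defin}
An oriented pro-$p$ group $(G,\theta)$ is {\sl Kummerian} if every element of $\rmH^1(G,\F_p)$ lifts to a $\theta$-cocycle.
\end{defin}

\begin{fact}[{J.~Labute, \cite[Prop.~6 and Thm.~4]{labute}}]\label{fact:labute}
The canonical orientation of a Demushkin group is the unique orientation $\theta$ for which the values of a $\theta$-cocycle on a minimal generating set can be prescribed arbitrarily.
\end{fact}

\begin{rem}\label{rem:serre}
We need only the consequence that $(G,\theta_G)$ is Kummerian, and this also follows quickly from Serre's definition. If $G=\Z/2$, the only finite Demushkin group, then $\Img(\theta_G)=\{\pm1\}$, and $(1-\theta_G)/2$ lifts the non-zero character. Otherwise $\theta_G$ is the action on the dualizing module $D\simeq\Q_p/\Z_p$, and $\rmH^2(G,M)$ is naturally dual to $\Hom_G(M,D)$ for finite $p$-primary $M$. Let $G$ act on $M_k=\Z/p^k$ through $\theta_G$. All additive maps $M_k\to D$ are equivariant and $D$ is divisible, so $M_1\hookrightarrow M_{k+1}$ is injective on $\rmH^2$. Hence 1-cocycles lift from $M_k$ to $M_{k+1}$ for every $k$, and one passes to the limit.
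\end{rem}

\begin{lem}[{cf. \cite[\S~7]{eq:kummer}}]\label{lem:kummer}
Every oriented pro-$p$ group $(G,\theta)$ of elementary type is Kummerian.
\end{lem}

\begin{proof}
We lift $\alpha\in\rmH^1(G,\F_p)$ by induction along Definition~\ref{defin:ET}. Case (b) follows from Fact~\ref{fact:labute}. In cases (a) and (d), lift $\alpha$ on a basis, respectively on the two factors, and extend $\left(\begin{smallmatrix}\theta&c\\0&1\end{smallmatrix}\right)$ to a homomorphism $G\to\Aff$ by the universal property. In case (c), let the $\theta$-cocycle $c_0$ lift $\alpha\vert_{G_0}$, and let $\lambda\in\Z_p$ lift $\alpha(z)$. Since $z^ag\cdot z^bh=z^{a+\theta(g)b}gh$ for $a,b\in\Z_p$ and $g,h\in G_0$, the map $c(z^ag)=\lambda a+c_0(g)$ is a $\theta$-cocycle, and it lifts $\alpha$.
\end{proof}

\subsection{The representation attached to a cocycle}

\begin{prop}\label{prop:affine}
Let $(G,\theta)$ be Kummerian. For every $\alpha\in\rmH^1(G,\F_p)$ and every $n\geq1$, the sequence
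\[
 \alpha+(n-1)\eps,\ \ldots,\ \alpha+\eps,\ \alpha
\]
is realizable.
\end{prop}

\begin{proof}
Put $R=\F_p[t]/(t^{n+1})$ and $T=1+t$. The order of $T$ is a power of $p$, so $T^x=\sum_k\binom xk t^k$ is defined, and locally constant, for $x\in\Z_p$. Let $c$ be a $\theta$-cocycle lifting $\alpha$. For $g\in G$ consider the linear map
\[
 \rho(g)\colon R\longrightarrow R,\qquad f(t)\longmapsto T^{c(g)}\,f\bigl(T^{\theta(g)}-1\bigr),
\]
which is well defined because $t$ divides $T^{\theta(g)}-1$. It sends $T^x$ to $T^{\theta(g)x+c(g)}$. The powers of $T$ span $R$, so \eqref{eq:cocycle} gives $\rho(gh)=\rho(g)\rho(h)$. Moreover,
\[
\begin{split}
 \rho(g)\,t^k&=\bigl(1+\alpha(g)t+\cdots\bigr)\bigl(t+\eps(g)t^2+\cdots\bigr)^k\\
 &\equiv t^k+\bigl(\alpha(g)+k\eps(g)\bigr)t^{k+1}\mod t^{k+2}.
\end{split}
\]
Thus, in the ordered basis $t^n,\ldots,t,1$, we obtain a homomorphism $\rho\colon G\to\dbU_{n+1}$ with $\rho_{i,i+1}=\alpha+(n-i)\eps$.
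\end{proof}

\section{Vanishing of Massey products}\label{sec:proof}

\subsection{Semidirect products with $\Z_p$}
Let $G=\Z_p\rtimes_\theta G_0$ and $z$ be as in Definition~\ref{defin:ET}--(c), with $(G_0,\theta)$ any oriented pro-$p$ group. Note that $gz=z^{\theta(g)}g$ holds for every $g\in G$.

\begin{lem}\label{lem:rigid}
If $\alpha,\beta\in\rmH^1(G,\F_p)$ satisfy $\alpha\smallsmile\beta=0$, then
\begin{equation}\label{eq:rigid}
 \beta(z)\,\alpha-\alpha(z)\,\beta=\alpha(z)\beta(z)\,\eps.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dwyer}, some $\rho\colon G\to\dbU_3$ realizes $\alpha,\beta$. Given $g\in G$, write $\rho(g)=1+X$ and $\rho(z)=1+Y$. Any product of three strictly upper triangular $3\times3$ matrices is zero. Hence $\rho(z)^{\theta(g)}=1+Y+\eps(g)Y^2$, and the relation $gz=z^{\theta(g)}g$ becomes
\[
 XY-YX=\eps(g)Y^2.
\]
The $(1,3)$-entry of this equality is \eqref{eq:rigid}, evaluated at $g$.
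\end{proof}

\begin{thm}\label{thm:semidirect}
If $(G,\theta)$ is Kummerian and $G_0$ has property {\rm(M)}, then $G$ has property {\rm(M)}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:reduce}--(ii) it suffices to realize a chain $\alpha_1,\ldots,\alpha_n$ of non-zero elements. If exactly one of $\alpha_i(z)$ and $\alpha_{i+1}(z)$ were zero, then \eqref{eq:rigid} would force $\alpha_i=0$ or $\alpha_{i+1}=0$. So the values $\alpha_i(z)$ are either all zero or all non-zero.

Suppose that they are all zero. The restrictions $\alpha_i\vert_{G_0}$ form a chain, which is realized by some $G_0\to\dbU_{n+1}$. Composing with the projection $G\to G_0$, we realize $\alpha_1,\ldots,\alpha_n$.

Suppose that they are all non-zero. By Lemma~\ref{lem:reduce}--(i) we may assume that $\alpha_i(z)=1$ for every $i$. Then \eqref{eq:rigid} reads $\alpha_i=\alpha_{i+1}+\eps$, and the chain is realizable by Proposition~\ref{prop:affine}, applied to $\alpha=\alpha_n$.
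\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:dwyer}, we have to show that every group $G$ of elementary type has property (M). We use induction along Definition~\ref{defin:ET}.

Free groups and Demushkin groups have property (M) by Proposition~\ref{prop:Demushkin}. Semidirect products inherit it by Lemma~\ref{lem:kummer} and Theorem~\ref{thm:semidirect}.

Finally, let $G=G_1\ast G_2$, where both factors have property (M). A chain $\alpha_1,\ldots,\alpha_n$ restricts to a chain on each factor, and realizations of these two chains extend to a homomorphism $\rho\colon G\to\dbU_{n+1}$. The homomorphisms $\rho_{i,i+1}$ and $\alpha_i$ agree on $G_1$ and on $G_2$, so they are equal. \qed

\end{document}
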